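\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\concat}{^\smallfrown}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\DPB}{\mathsf{CD}\text{-}\mathsf{PB}}
\newcommand{\JI}{\mathsf{JI}}
\newcommand{\LwCA}{\mathsf{L_{\omega_1,\omega}}\text{-}\mathsf{CA}}
\newcommand{\DCA}{\Delta^1_1\text{-}\mathsf{CA}_0}
\newcommand{\SAC}{\Sigma^1_1\text{-}\mathsf{AC}_0}
\newcommand{\WAC}{\text{weak-}\Sigma^1_1\text{-}\mathsf{AC}_0}
\newcommand{\TRG}{\mathsf{TR}\text{-}\mathsf{GEN}}
\newcommand{\HG}{\mathsf{HYP}\text{-}\mathsf{GEN}}
\newcommand{\DG}{\Delta^1_1\text{-}\mathsf{GEN}}
\newcommand{\BorelDRT}{\mathsf{Borel}\text{-}\mathsf{DRT}}
\newcommand{\HYP}{\mathit{HYP}}
\newcommand{\kO}{\mathcal O}
\newcommand{\ck}{\omega_1^{ck}}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}

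\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title[The completely determined property of Baire]{The exact strength of the completely determined property of Baire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the principle $\DPB$, that completely determined Borel sets have the property of Baire, is equivalent over $\RCA$ to $\LwCA$ together with the existence of a Cohen generic over the partial solutions of any one arithmetic transfinite recursion. Generics over the hyperarithmetic sets are too weak for this equivalence, and generics over the $\Delta^1_1$ sets of the model are too strong. We also show that $\DPB$ is $\Pi^1_2$-conservative over $\ACA$, that it does not imply weak $\Sigma^1_1$ choice, and that its $\omega$-models contain $\Sigma^1_1$-generics relative to each of their sets. These results answer questions of Astor, Dzhafarov, Montalb\'an, Solomon and Westrick.
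\end{abstract}

\maketitle

\section{Introduction}

Below $\ATR$, a Borel code may fail to decide whether a given real belongs to the set it codes. Astor, Dzhafarov, Montalb\'an, Solomon and Westrick \cite{ADMSW} call a code \emph{completely determined} if it can be fully evaluated at every real, and they introduced the principle
$$\DPB:\ \text{every completely determined Borel set has the property of Baire.}$$
They placed it strictly between $\ATR$ and $\LwCA$, a theory of hyperarithmetic analysis from \cite{Mon}. They also proved that an $\omega$-model of $\DPB$ contains a $\Delta^1_1(Z)$-generic for each of its sets $Z$ \cite[Theorem 1.3]{ADMSW}. Westrick \cite{Wes} obtained the corresponding results for measure and randomness, and Towsner, Weisshaar and Westrick \cite{TWW} described the completely determined Borel sets of $\HYP$.

The theorem on generics gives a necessary condition, and it applies only to $\omega$-models. In \cite[\S9]{ADMSW} it is asked how to formalize this condition, and whether the condition is sufficient in the presence of $\LwCA$. Our main theorem identifies the genericity principle that is both necessary and sufficient. Without $\ATR$, an arithmetic recursion along a well-order may have solutions on some initial segments and not on others. Let
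$$\TRG:\ \parbox{.72\textwidth}{for every arithmetic recursion along a well-order, some real is $1$-generic relative to all of its partial solutions.}$$

\begin{theorem}\label{thm:main}
Over $\RCA$, $\DPB$ is equivalent to $\LwCA+\TRG$.
\end{theorem}

There are two more obvious ways to formalize ``for every $Z$ there is a $\Delta^1_1(Z)$-generic''. The principle $\HG$ asks for a generic over the sets which the model regards as hyperarithmetic in $Z$. The principle $\DG$ asks for a generic over the sets which it regards as $\Delta^1_1(Z)$. We will see that $\TRG$ lies between them. This lets us remove the restriction to $\omega$-models from \cite[Theorem 1.3]{ADMSW}. For $\omega$-models we also strengthen the conclusion, answering another question from \cite{ADMSW}.

\begin{theorem}\label{thm:generics}
Over $\RCA$, $\DPB$ implies $\HG$. Every $\omega$-model of $\DPB$ contains a $\Sigma^1_1(Z)$-generic for each of its sets $Z$.
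\end{theorem}

Neither $\HG$ nor $\DG$ can take the place of $\TRG$ in Theorem \ref{thm:main}. In particular, the sufficiency question of \cite{ADMSW} has a negative answer.

\begin{theorem}\label{thm:M2}
There is an $\omega$-model of $\SAC+\HG$ which contains a $\Sigma^1_1(Z)$-generic for each of its sets $Z$, and in which $\DPB$ fails.
\end{theorem}

\begin{theorem}\label{thm:M1}
There is an $\omega$-model of $\DPB$ in which both $\WAC$ and $\DG$ fail.
\end{theorem}

Theorem \ref{thm:M1} sharpens the separation of $\DPB$ from $\ATR$. Since $\DPB$ fails in $\HYP$, it is incomparable with every theory of hyperarithmetic analysis whose $\omega$-models satisfy $\WAC$. Among these are $\SAC$, $\DCA$, Jullien's indecomposability theorem \cite{Nee} and the arithmetic Bolzano--Weierstrass theorem \cite{Con}. It also follows that $\LwCA$ does not imply $\WAC$. This was the only implication in \cite[Figure 1]{ADMSW} not marked as strict, and we know of no earlier proof that it is. The same model shows that $\DPB$ becomes strictly stronger when ``completely determined'' is relaxed to ``determined'' (Corollary \ref{cor:det}).

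\begin{figure}
\begin{tikzpicture}[->,semithick]
\node (A) at (3,0) {$\ATR$};
\node (B) at (3,-1) {$\SAC$};
\node (C) at (3,-2) {$\DCA$};
\node (D) at (3,-3) {$\WAC$};
\node (E) at (0.5,-4) {$\LwCA$};
\node (F) at (0.5,-5) {$\JI$};
\node (P) at (-2.5,-1) {$\LwCA+\DG$};
\node (Q) at (-2.5,-2) {$\DPB\equiv\LwCA+\TRG$};
\node (R) at (-2.5,-3) {$\LwCA+\HG$};
\draw (A)--(B); \draw (B)--(C); \draw (C)--(D); \draw (D)--(E);
\draw (E)--(F); \draw (P)--(Q); \draw (Q)--(R); \draw (R)--(E);
\draw (A)--(Q.north east);
\end{tikzpicture}
\caption{The position of $\DPB$. Every implication shown is strict.}
\end{figure}

Finally, we determine the proof-theoretic strength of $\DPB$.

\begin{theorem}\label{thm:cons}
$\SAC+\DPB$ is $\Pi^1_2$-conservative over $\ACA$. In particular, the first-order part of $\RCA+\DPB$ is Peano arithmetic.
\end{theorem}

The proof of Theorem \ref{thm:main} builds on two ideas from \cite{ADMSW}. One is to read a Baire approximation off the finite variants of a generic. The other is to cut short the evaluation of a real at the first level where it fails to be generic. There this is done by decorating trees, while here we simply stop a recursion. The models for Theorems \ref{thm:M2} and \ref{thm:M1} come from Steel's forcing with tagged trees \cite{Ste}, with tags in a Harrison order as in \cite{Mon}. The additional ingredient is a criterion for an extension of models to add no solutions to old recursions (Lemma \ref{lem:absorb}).

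Section \ref{sec:prelim} contains background, and Section \ref{sec:principles} compares the genericity principles. Theorems \ref{thm:main} and \ref{thm:generics} are proved in Section \ref{sec:main}, and Theorem \ref{thm:cons} in Section \ref{sec:cons}. Section \ref{sec:steel} develops the forcing, which Sections \ref{sec:M1} and \ref{sec:M2} use to prove Theorems \ref{thm:M1} and \ref{thm:M2}. We close with some questions.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Sim} for reverse mathematics and to \cite{Sac} for hyperarithmetic theory. A model is identified with its second-order part. The scheme $\SAC$ says that if $\forall n\exists X\,\varphi(n,X)$, with $\varphi$ arithmetic, then there is a sequence of witnesses. The scheme $\WAC$ is its restriction to the case where the witnesses are unique. Each $\HYP(Z)$ satisfies $\SAC$.

\subsection{Borel codes}

The empty string is $\lambda$, and $T_\sigma=\{\tau:\sigma\concat\tau\in T\}$. Open subsets of $2^\omega$ are coded by sets of binary strings, which we take to be closed under extension. A real \emph{meets} a set of strings if it has an initial segment in that set.

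The following definitions are from \cite{ADMSW}. A (labeled) \emph{Borel code} is a well-founded tree $T\subseteq\omega^{<\omega}$ in which each interior node is labeled $\cup$ or $\cap$ and each leaf $\sigma$ is labeled with a clopen set $\ell(\sigma)$. An \emph{evaluation map} for $X$ in $T$ is a function $f:T\to\{0,1\}$ which takes the value $1$ at a leaf $\sigma$ exactly when $X\in\ell(\sigma)$, and whose value at a $\cup$ (at a $\cap$) is the maximum (the minimum) of its values at the children. In $\ACA$ there is at most one such map. We write $X\in|T|$ if there is one with $f(\lambda)=1$, and $X\in|T^c|$ if there is one with $f(\lambda)=0$. The code is \emph{completely determined} if every $X$ has an evaluation map in it.

A \emph{Baire approximation} to $T$ consists of disjoint open sets $U,V$ with dense union, and dense open sets $D_m$, such that every $X\in\bigcap_mD_m$ satisfies
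$$X\in U\Rightarrow X\in|T|\qquad\text{and}\qquad X\in V\Rightarrow X\in|T^c|.$$
Formally, $\DPB$ says that every completely determined code has a Baire approximation.

A formula of $L_{\omega_1,\omega}$ is a code whose leaves are labeled {\tt true} or {\tt false}. The principle $\LwCA$ says that for each sequence of such formulas, all of which have evaluation maps, the set of indices of the true ones exists. It follows from $\SAC$, it implies $\ACA$, and its $\omega$-models are closed under hyperarithmetic reduction \cite{Mon}. Over $\RCA$, $\DPB$ implies $\LwCA$ \cite[\S3]{ADMSW}. So we may always work in $\ACA$, where arithmetic transfinite induction is available and the Kleene--Brouwer order of a well-founded tree is a well-order.

\subsection{Hierarchies}

Let $W$ be a linear order and let $\theta(n,b,Y)$ be an arithmetic formula, possibly with parameters. Put $Y_b=\{n:\langle n,b\rangle\in Y\}$ and $Y^b=\{\langle n,c\rangle\in Y:c<_Wb\}$. A \emph{$\theta$-hierarchy on} an initial segment $I$ of $W$ is a set $Y$ with
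$$Y=\{\langle n,b\rangle: b\in I\text{ and }\theta(n,b,Y^b)\}.$$
If $I=\{c:c<_Wb\}$, we call $Y$ a hierarchy \emph{below $b$}. A \emph{partial hierarchy} is a hierarchy below some $b\in W$. When $W$ is a well-order, $\ACA$ proves that there is at most one hierarchy on each $I$.

\begin{lemma}[$\ACA$]\label{lem:glue}
Let $I$ be an initial segment of a well-order $W$. Suppose that for each $c\in I$, the set $E$ computes a $\theta$-hierarchy below $c$. Then the $\theta$-hierarchy on $I$ exists.
\end{lemma}
\begin{proof}
By uniqueness, it is the set of $\langle n,c\rangle$ such that $c\in I$ and, for some $e$, $\Phi_e^E$ is a hierarchy below $c$ and $\theta(n,c,\Phi_e^E)$ holds.
\end{proof}

A \emph{$Z$-jump hierarchy} is a hierarchy $K$ for the recursion $K_v=(Z\oplus K^v)'$. Suppose that the underlying order is $Z$-computable, and write $K[v]=Z\oplus K^v$. Then:
\begin{enumerate}
\item[(J1)] If $u<v$ then $K[u]'\leq_TK[v]$. If $v$ is the successor of $u$, the two sets are Turing equivalent.
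\item[(J2)] If the order is a well-order and $E\geq_TZ$ computes $K[u]$ for all $u<v$, then $K[v]\leq_TE^{(k)}$.
\end{enumerate}
Here $k\geq1$ is an absolute standard constant, obtained by counting quantifiers in the proof of Lemma \ref{lem:glue}. The next lemma is the familiar argument of Enderton and Putnam \cite{EP}.

\begin{lemma}[$\ACA$]\label{lem:EP}
Let $K$ and $L$ be $Z$-jump hierarchies on $Z$-computable linear orders, the first well-founded and the second ill-founded. Then $K\leq_TZ\oplus L$.
\end{lemma}
\begin{proof}
Add a largest element to the first order, and fix a descending sequence $(w_i)$ in the second. We show by induction on $v$ that $K[v]\leq_TL[w_i]$ for all $i$. If this holds for all $u<v$, then $K[v]\leq_TL[w_{i+k}]^{(k)}\leq_TL[w_i]$.
\end{proof}

\subsection{Genericity}

A real $G$ is \emph{$1$-generic relative to $B$} if for each $B$-c.e.\ set of strings, either $G$ meets the set or some initial segment of $G$ has no extension in it. In that case every $p\concat G$ is also $1$-generic relative to $B$. In $\ACA$, these reals form the intersection of a sequence of dense open sets. We recall two standard facts.

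\begin{lemma}[$\ACA$]\label{lem:cohen}
\begin{enumerate}
\item If $G$ is $1$-generic relative to $B$, then $(B\oplus G)'\leq_TB'\oplus G$.
\item If $G$ is $1$-generic relative to $B\oplus Y$ and $Y\leq_TB\oplus G$, then $Y\leq_TB$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use $B'$ to search for an initial segment of $G$ which either makes the given computation halt or has no extension that does. For (2), let $Y=\Phi_e^{B\oplus G}$. Some $p\prec G$ has no extension $q$ for which $\Phi_e^{B\oplus q}$ disagrees with $Y$. So $Y(n)$ is the output of any convergent computation $\Phi_e^{B\oplus q}(n)$ with $q\succeq p$.
\end{proof}

A real $G$ is \emph{$\Delta^1_1(Z)$-generic} if it meets every dense set of strings in $\HYP(Z)$. By Greenberg and Monin \cite{GM}, it is \emph{$\Sigma^1_1(Z)$-generic} exactly when it is $\Delta^1_1(Z)$-generic and $\omega_1^{Z\oplus G}=\omega_1^Z$. We use only this characterization. The $\Delta^1_1(Z)$-generics form a nonempty $\Sigma^1_1(Z)$ class, so by the Gandy basis theorem $\kO^Z$ computes a $\Sigma^1_1(Z)$-generic.

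Fix a Harrison order $\HH$ with domain $\omega$ \cite{Har}. This is a computable linear order of type $\ck(1+\mathbb Q)$ with no hyperarithmetic descending sequence. We identify its well-founded part with $\ck$ and call its other elements \emph{nonstandard}.

\begin{proposition}\label{prop:G}
Let $G=\bigoplus_iG_i$ be $\Sigma^1_1$-generic.
\begin{enumerate}
\item Each $G_i$ is $\Delta^1_1$-generic relative to $\bigoplus_{j\neq i}G_j$.
\item $\HH$ has no descending sequence in $\HYP(G)$.
\item No member of $\HYP(G)$ computes every hyperarithmetic set.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) is in \cite[\S2.8]{ADMSW}. Since $\omega_1^G=\ck$, the definability of Cohen forcing shows that each $X\in\HYP(G)$ is computable from $B\oplus G$ for some $B\in\HYP$. If $X$ were a descending sequence in $\HH$, an initial segment of $G$ would force this, and a sufficiently generic hyperarithmetic extension of that segment would give a hyperarithmetic descending sequence. This proves (2). By Lemma \ref{lem:cohen}(2), $X$ does not compute $B'$, which proves (3).
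\end{proof}

\section{Three genericity principles}\label{sec:principles}

\begin{definition}
The following principles are formulated in $\ACA$.
\begin{enumerate}
\item $\HG$: for every $Z$ there is a $G$ which is $1$-generic relative to every $Z$-jump hierarchy on a $Z$-computable well-order.
\item $\TRG$ is the following scheme, for $\theta$ arithmetic with parameters: for every well-order $W$ there is a $G$ which is $1$-generic relative to every partial $\theta$-hierarchy along $W$.
\item $\DG$: for every $Z$ there is a $G$ which is $1$-generic relative to every set $Y$ such that $Y$ and its complement are both $\Sigma^1_1(Z)$.
\end{enumerate}
\end{definition}

In (3), $\Sigma^1_1(Z)$ definability is expressed with a universal formula. None of the principles asserts that any hierarchy exists.

\begin{proposition}\label{prop:between}
Over $\ACA$, $\DG$ implies $\TRG$, and $\TRG$ implies $\HG$.
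\end{proposition}
\begin{proof}
Each partial $\theta$-hierarchy along a well-order $W$ is the unique solution of an arithmetic formula. So it is $\Delta^1_1$ in the join of $W$ and the parameters of $\theta$. This gives the first implication. For the second, fix $Z$.

Case 1: Every $Z$-computable well-order carries a $Z$-jump hierarchy. The set of indices of $Z$-computable well-orders is not $\Sigma^1_1(Z)$, by the usual diagonal argument, which goes through in $\ACA$ \cite[\S VIII.3]{Sim}. Hence some ill-founded $Z$-computable linear order carries a $Z$-jump hierarchy $L$. By Lemma \ref{lem:EP}, any $G$ which is $1$-generic relative to $Z\oplus L$ is as required.

Case 2: Some $Z$-computable well-order $W$ carries no $Z$-jump hierarchy. When the hierarchy below $w\in W$ exists, write $L[w]$ for its join with $Z$. In that case $w$ is not the largest element of $W$, and $L[w+1]$ exists too. Let $K$ be a $Z$-jump hierarchy on a $Z$-computable well-order $V$. By $\TRG$, it is enough to show that $K$ is computable from a partial hierarchy along $W$.

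Add a largest element to $V$. Say that $w$ \emph{matches} $v$ if $L[w]$ exists and
$$L[w]\leq_TK[v]^{(k)}\quad\text{and}\quad K[v]\leq_TL[w]^{(k)}.$$
The first reduction makes this an arithmetic condition on $w,v,K$ and $Z$. We show by induction that every $v$ is matched. The least elements match. If $w$ matches $u$, then $w+1$ matches $u+1$ by (J1).

Let $v$ be a limit, and let $J$ be the downward closure of the set of elements matching some $u<v$. By the successor step, $J$ has no largest element. By (J1), $K[v]$ computes $L[x]$ for all $x\in J$. So the hierarchy on $J$ exists by Lemma \ref{lem:glue}, and therefore $J=\{x:x<w\}$ for some limit $w\in W$. By (J2), $L[w]\leq_TK[v]^{(k)}$. Each $u<v$ is matched by some $x<w$, so $K[u]\leq_TL[x]^{(k)}\leq_TL[w]$. By (J2) again, $K[v]\leq_TL[w]^{(k)}$. Thus $w$ matches $v$.

If $w$ matches the largest element of $V$, then the hierarchy below $w+k$ computes $K$.
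\end{proof}

\section{$\DPB$ is equivalent to $\LwCA+\TRG$}\label{sec:main}

We first observe that a recursion with a real parameter can be unfolded into Borel codes, whose evaluation maps are no harder to find than the solution of the recursion.

\begin{lemma}[$\ACA$]\label{lem:unfold}
Let $W$ be a well-order and let $\theta(n,b,Y,X)$ be arithmetic. There is a sequence of Borel codes $T^{\langle n,b\rangle}$, for $n\in\mathbb N$ and $b\in W$, with the following property. If $Y$ is a $\theta$-hierarchy on $W$ for the parameter $X$, then $X$ has an evaluation map in each $T^{\langle n,b\rangle}$, and $X\in|T^{\langle n,b\rangle}|$ if and only if $\langle n,b\rangle\in Y$.
\end{lemma}
\begin{proof}
Write $\theta$ and $\neg\theta$ with negations only on atomic formulas. A \emph{state} is a pair $(c,\psi)$, where $c\in W$ and $\psi$ is a subformula of one of these two formulas, with numerals substituted for its free number variables. We label the states and give them children as follows.
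\begin{itemize}
\item If the main symbol of $\psi$ is $\vee$ or $\exists$, the state is a $\cup$. If it is $\wedge$ or $\forall$, the state is a $\cap$. The children are the states $(c,\psi')$ with $\psi'$ an immediate subformula or instance of $\psi$.
\item Suppose that $\psi$ is $t\in Y$ or $t\notin Y$, and that $t$ has value $\langle m,d\rangle$ with $d<_Wc$. Then the state is a $\cup$ with the single child $(d,\theta(m,d))$ or $(d,\neg\theta(m,d))$, respectively.
\item Every other state is a leaf. Its label is the clopen set of those $X$ which satisfy the literal $\psi$, where $t\in Y$ is now counted as false.
\end{itemize}
Let $T^{\langle n,b\rangle}$ be the tree of finite descents from the state $(b,\theta(n,b))$. Along an infinite path the first coordinate would decrease infinitely often, so this tree is well-founded.

Given $X$ and $Y$, assign to a node with state $(c,\psi)$ the truth value of $\psi$ at $Y^c$ and $X$. Only finitely many subformulas are involved, so this assignment exists by arithmetic comprehension. It is an evaluation map because $Y$ is a hierarchy.
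\end{proof}

\begin{proposition}[$\ACA$]\label{prop:forward}
$\DPB$ implies $\TRG$.
\end{proposition}
\begin{proof}
Suppose that $\TRG$ fails for $\theta$ and $W$. Consider the recursion which follows $\theta$ for as long as $X$ appears to be generic:
$$\theta^*(n,b,Y,X)\ \equiv\ \theta(n,b,Y)\ \wedge\ \forall c\leq_Wb\ (X\text{ is $1$-generic relative to }Y^c).$$
For every $X$ there is a $\theta^*$-hierarchy on all of $W$. Indeed, $X$ fails to be $1$-generic relative to some partial $\theta$-hierarchy $K$. Let $c$ be least such that $X$ is not $1$-generic relative to $K^c$. Then $K^c$, whose columns from $c$ onward are empty, is a $\theta^*$-hierarchy on $W$.

So the codes $T^j$ which Lemma \ref{lem:unfold} provides for $\theta^*$ are completely determined. As in \cite[\S3]{ADMSW}, we place them on disjoint cylinders. Replace each leaf label $C$ of $T^j$ by $\{0^j1\concat X:X\in C\}$, and let $T$ be the union of the resulting codes. To evaluate $0^j1\concat X$ in $T$, use the evaluation map for $X$ in $T^j$ on the $j$th subtree and the value $0$ on the other subtrees. To evaluate $0^\omega$, use $0$ everywhere. Thus $T$ is completely determined, and $0^j1\concat X\in|T|$ if and only if $X\in|T^j|$.

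Let $(U,V,\{D_m\})$ be a Baire approximation to $T$, and put
$$Y=\{j=\langle n,b\rangle: b\in W\text{ and }U\cap[0^j1]\neq\emptyset\}.$$
We show by arithmetic transfinite induction that $Y_b=\{n:\theta(n,b,Y^b)\}$ for all $b$. Assume that $Y^b$ is a $\theta$-hierarchy below $b$, and let $j=\langle n,b\rangle$. If $X$ is $1$-generic relative to $W\oplus Y^b$, then $Y^b$ is also the $\theta^*$-hierarchy below $b$ for $X$, and the genericity clause of $\theta^*$ holds at $b$. Hence for all such $X$,
$$X\in|T^j|\iff\theta(n,b,Y^b).$$
If $U$ intersects $[0^j1]$, the Baire category theorem gives such an $X$ with $0^j1\concat X\in U\cap\bigcap_mD_m$, so $\theta(n,b,Y^b)$ holds. Otherwise $V$ intersects $[0^j1]$, and the same argument shows that $\theta(n,b,Y^b)$ fails. This completes the induction.

Now $W\oplus Y$ computes every partial $\theta$-hierarchy. A real which is $1$-generic relative to $W\oplus Y$ contradicts the choice of $\theta$ and $W$.
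\end{proof}

For the converse, the generic has only to be generic over the part of the Baire approximation which has already been shown to be correct.

\begin{proposition}[$\ACA$]\label{prop:backward}
$\LwCA+\TRG$ implies $\DPB$.
\end{proposition}
\begin{proof}
Let $T$ be completely determined, and let $W$ be its Kleene--Brouwer order. For an open set $A$, let $A^\perp$ be the set of strings with no extension in $A$. Consider the recursion along $W$ whose column at $\sigma$ is the pair $(U_\sigma,V_\sigma)$ defined as follows. First let
$$A_\sigma=\begin{cases}\{p:[p]\subseteq\ell(\sigma)\}&\text{if $\sigma$ is a leaf,}\\ \bigcup_nU_{\sigma\concat n}&\text{if $\sigma$ is a $\cup$,}\\ \bigcup_nV_{\sigma\concat n}&\text{if $\sigma$ is a $\cap$.}\end{cases}$$
Then let $(U_\sigma,V_\sigma)=(A_\sigma^{\perp\perp},A_\sigma^\perp)$ in the first two cases, and $(U_\sigma,V_\sigma)=(A_\sigma^\perp,A_\sigma^{\perp\perp})$ in the third. In all cases $U_\sigma=V_\sigma^\perp$ and $V_\sigma=U_\sigma^\perp$.

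Let $D_\sigma$ be the dense set $A_\sigma\cup A_\sigma^\perp$. A real which meets $D_\sigma$ meets exactly one of $U_\sigma$ and $V_\sigma$, and it meets $A_\sigma^{\perp\perp}$ if and only if it meets $A_\sigma$. This gives the following.
\begin{enumerate}
\item[($\ast$)] Suppose that the recursion has been carried out at all nodes $\tau\succeq\sigma$, and that $X$ meets $D_\tau$ for all of them. Give $\tau$ the value $1$ if $X$ meets $U_\tau$, and $0$ if $X$ meets $V_\tau$. The result is an evaluation map for $X$ in $T_\sigma$.
\end{enumerate}
So it suffices to show that the recursion has a solution on all of $W$. For then $(U_\lambda,V_\lambda,\{D_\sigma\}_{\sigma\in T})$ is a Baire approximation to $T$.

Let $G$ be given by $\TRG$ for this recursion. Each statement $q\concat G\in|T_\sigma|$ is expressed, uniformly, by a formula of $L_{\omega_1,\omega}$ which has an evaluation map. By $\LwCA$ we may therefore form the sequence of sets
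$$U^*_\sigma=\{p:\forall q\succeq p\ \ q\concat G\in|T_\sigma|\},\qquad V^*_\sigma=\{p:\forall q\succeq p\ \ q\concat G\in|T_\sigma^c|\}.$$
We show by arithmetic transfinite induction along $W$ that this sequence satisfies the recursion.

Suppose that it does so below $\sigma$. Its restriction below $\sigma$ is then a partial hierarchy $Y$. Let $(U_\sigma,V_\sigma)$ be the pair which the recursion produces from $Y$. For every $\tau\succeq\sigma$ in $T$, the set $A_\tau$ is c.e.\ in $Y$. Every $q\concat G$ is $1$-generic relative to $Y$, so it meets all these $D_\tau$. By ($\ast$) and the uniqueness of evaluation maps, $q\concat G\in|T_\sigma|$ when $q\in U_\sigma$, and $q\concat G\in|T^c_\sigma|$ when $q\in V_\sigma$. In particular $U_\sigma\subseteq U^*_\sigma$. If $p\notin U_\sigma=V_\sigma^\perp$, then some $q\succeq p$ is in $V_\sigma$, so $p\notin U_\sigma^*$. Thus $U^*_\sigma=U_\sigma$, and symmetrically $V^*_\sigma=V_\sigma$.
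\end{proof}

Since $\DPB$ implies $\LwCA$, which implies $\ACA$, these two propositions prove Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:generics}]
The first assertion follows from Propositions \ref{prop:forward} and \ref{prop:between}. Let $M$ be an $\omega$-model of $\DPB$, let $Z\in M$, and let $G\in M$ witness $\HG$ for $Z$. Since $M$ is closed under hyperarithmetic reduction, it contains the $Z$-jump hierarchy on every truly well-founded $Z$-computable order. So $G$ is $\Delta^1_1(Z)$-generic. If $\omega_1^{Z\oplus G}=\omega_1^Z$, we are done. Otherwise $\kO^Z\in\HYP(Z\oplus G)\subseteq M$ by Spector's criterion \cite[\S II.7]{Sac}, and $\kO^Z$ computes a $\Sigma^1_1(Z)$-generic.
\end{proof}

\section{$\DPB$ is conservative over $\ACA$}\label{sec:cons}

We now give a general method for building models of $\DPB$. All the models in a chain have the same first-order part, which may be nonstandard, and Turing reducibility is interpreted in the models.

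\begin{definition}
Let $N\subseteq M$ be models of $\ACA$. We say that $M$ is \emph{tame over} $N$ if for every $X\in M$ there is a $B\in N$ which computes every $X$-computable member of $N$.
\end{definition}

This relation is clearly transitive.

\begin{lemma}\label{lem:absorb}
Let $M$ be tame over $N$. Suppose that $W$ and the parameters of $\theta$ belong to $N$, and that $W$ is a well-order in $M$. Then any $\theta$-hierarchy $Y\in M$ on $W$ belongs to $N$.
\end{lemma}
\begin{proof}
Choose $B\in N$ for $X=W\oplus Y$. Then $Y^b\in N$ if and only if $Y^b\leq_TB$. Hence $\{b:Y^b\notin N\}$ is a set of $M$. If it had a least element $b$, then Lemma \ref{lem:glue}, applied in $N$ with $E=B$, would give $Y^b\in N$. So this set is empty, and the same lemma gives $Y\in N$.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $N_0\subseteq N_1\subseteq\cdots$ be models of $\ACA$ with union $M$. Suppose that each $N_{n+1}$ is tame over $N_n$ and contains a real which is $1$-generic relative to every member of $N_n$. Then $M\models\TRG$. If each $N_n$ satisfies $\LwCA$, then $M\models\DPB$.
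\end{proposition}
\begin{proof}
The union $M$ satisfies $\ACA$ and is tame over each $N_n$. Given a recursion along a well-order of $M$, choose $N_n$ containing the order and the parameters. By Lemma \ref{lem:absorb}, all partial hierarchies in $M$ lie in $N_n$. So $N_{n+1}$ contains the generic required by $\TRG$.

Now take a sequence of formulas of $L_{\omega_1,\omega}$ in $N_n$, each of which is well-founded in $M$ and has an evaluation map in $M$. An evaluation map is a hierarchy along the Kleene--Brouwer order, so each of these maps lies in $N_n$. If $N_n\models\LwCA$, the set of indices of the true formulas is in $N_n$. Thus $M\models\LwCA$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
Suppose that $\ACA$ does not prove $\forall X\exists Y\varphi(X,Y)$, where $\varphi$ is arithmetic. Add unary predicates $Z,G_0,G_1,\dots$ to the language of first-order arithmetic, and write $A_n=Z\oplus G_0\oplus\dots\oplus G_{n-1}$. Let $\Gamma$ consist of:
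\begin{enumerate}
\item Peano arithmetic, with induction for the expanded language;
\item ``$G_n$ is $1$-generic relative to $A_n^{(m)}$'', for all $n,m\in\omega$;
\item $\forall z\,\neg\varphi(Z,\{x:\psi(x,z)\})$, for every formula $\psi$ of the expanded language.
\end{enumerate}
Take a model of $\ACA$ with a set $Z$ such that $\forall Y\neg\varphi(Z,Y)$. Any finite part of $\Gamma$ is satisfied by interpreting the $G_n$ as suitable sets of this model. So $\Gamma$ is consistent and has a recursively saturated model. Let $N_n$ consist of the subsets of that model which are definable, with number parameters, from $Z,G_0,\dots,G_{n-1}$. Let $M=\bigcup_nN_n$. By (3), $\forall X\exists Y\varphi(X,Y)$ fails in $M$.

Each $N_n$ satisfies $\SAC$, and so does $M$, by the following argument of Barwise and Schlipf \cite{BS}. Suppose that $\chi$ is arithmetic and that for every $v$ some definable $X$ satisfies $\chi(v,X)$. Then the recursive set of formulas $\forall z\,\neg\chi(v,\{x:\psi(x,z)\})$, with $\psi$ ranging over the relevant language, is not realized. By saturation, finitely many $\psi$ supply witnesses for all $v$. Choosing the first suitable $\psi$ and the least suitable $z$ gives a definable sequence of witnesses.

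By (2), $G_n$ is $1$-generic relative to every member of $N_n$. If $X\in N_{n+1}$, then for some standard $m$ we have
$$X\leq_T(A_n\oplus G_n)^{(m)}\leq_TA_n^{(m)}\oplus G_n,$$
by $m$ applications of Lemma \ref{lem:cohen}(1). By Lemma \ref{lem:cohen}(2), $A_n^{(m)}$ computes every $X$-computable member of $N_n$. So $N_{n+1}$ is tame over $N_n$, and $M\models\DPB$ by Proposition \ref{prop:chain}.
\end{proof}

If we start instead from the standard model and $Z=\emptyset$, the last paragraph yields an $\omega$-model of $\ACA+\TRG$ which is tame over the arithmetic sets. This model omits $\emptyset^{(\omega)}$, so $\LwCA$ cannot be dropped from Theorem \ref{thm:main}.

\section{Tagged trees}\label{sec:steel}

We use a version of Steel's forcing \cite{Ste} which adds a tree with one distinguished path. The goal is to show that adding the path to the tree is a tame extension.

Let $\infty$ be a new element above all of $\HH$. A \emph{condition} is a function $p:T_p\to\HH\cup\{\infty\}$, where $T_p\subseteq\omega^{<\omega}$ is a finite tree, such that:
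\begin{itemize}
\item the nodes with tag $\infty$ are exactly the initial segments of some $g_p\in T_p$;
\item if $\sigma\prec\tau\in T_p$ and $p(\sigma)\neq\infty$, then $p(\tau)<p(\sigma)$.
\end{itemize}
Write $q\leq p$ if $q\supseteq p$. This defines a computable partial order $\PP$.

For the rest of this section, fix a real $A$ and a filter $\mathcal G$ which meets every dense subset of $\PP$ in $\HYP(A)$, and assume that $\omega_1^{A\oplus\mathcal G}=\ck$. Let $h=\bigcup\mathcal G$, let $S$ be its domain, and let $g=\bigcup_{p\in\mathcal G}g_p$. By genericity, $g$ is an infinite path through $S$, and
\begin{equation}\label{eq:child}
\text{if $b\in\HH$ and $b<h(\sigma)$, then $\sigma$ has a child in $S$ with tag $b$.}
\end{equation}
So for $\alpha<\ck$, the function $\min(h,\alpha)$ is the rank function of $S$ truncated at $\alpha$. In particular it belongs to $\HYP(S)$.

\emph{Formulas} are built from the atoms ``$\sigma\in S$'' and ``$\sigma\prec g$'' by negation and countable disjunction. They are $A$-computable and carry ranks below $\ck$, with each formula ranked above its proper subformulas. A formula is \emph{path-free} if it has no atom ``$\sigma\prec g$''. For each $a\in\kO$, the statements ``$n$ belongs to the $e$th set c.e.\ in $H_a^{A\oplus S\oplus g}$'' are expressed by an $A$-computable family of formulas of bounded rank. For the oracle $A\oplus S$, path-free formulas suffice.

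A condition $p$ forces ``$\sigma\in S$'' if $\sigma\in T_p$, and it forces ``$\sigma\prec g$'' if $\sigma\preceq g_p$. It forces a disjunction if it forces a disjunct, and it forces $\neg\psi$ if no extension of it forces $\psi$. Forcing persists to extensions. For an $A$-computable family of bounded rank, the forcing relation is in $\HYP(A)$. The usual induction then shows that a formula is true if and only if some $p\in\mathcal G$ forces it.

For $\alpha<\ck$, write $p\approx_\alpha q$ if $T_p=T_q$ and $\min(p(\sigma),\omega\alpha)=\min(q(\sigma),\omega\alpha)$ for all $\sigma\in T_p$. Write $p\sim_\alpha q$ if also $g_p=g_q$. The next lemma is Steel's retagging lemma for this forcing.

\begin{lemma}\label{lem:retag}
If $p\sim_\alpha q$, then $p$ and $q$ force the same formulas of rank at most $\alpha$. If $p\approx_\alpha q$, then they force the same path-free formulas of rank at most $\alpha$.
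\end{lemma}
\begin{proof}
We argue by induction on rank, and only negation needs attention. Given $\beta<\alpha$ and $p'\leq p$, it suffices to find $q'\leq q$ with $p'\sim_\beta q'$ in the first case, and with $p'\approx_\beta q'$ in the second.

Call the nodes of $T_{p'}\setminus T_p$ new. A new node with $p'$-tag below $\omega\beta$ keeps that tag. In the first case, so does a new node with $p'$-tag $\infty$. Let $R$ be the set of remaining new nodes. Give $\sigma\in R$ the tag $\omega\beta+m$, where $m$ is the size of the longest chain of proper extensions of $\sigma$ in $R$. This tag is at most $p'(\sigma)$ and is less than $\omega\alpha$.

Tags other than $\infty$ decrease along the new nodes. They also decrease from an old node $\tau$ with $q(\tau)\neq\infty$ to a new child, because either $q(\tau)=p'(\tau)$ or $q(\tau)\geq\omega\alpha$. So $q'$ is a condition, and it is as required.
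\end{proof}

We need one more operation. Let $r\leq p$. Let $C\subseteq T_r\setminus T_p$ contain every node of $T_r\setminus T_p$ with tag $\infty$, and suppose that each initial segment of a member of $C$ is in $C$ or is an initial segment of $g_p$. Define $r^C$ by giving the nodes of $C$ nonstandard tags from $\HH$ which decrease along the tree and exceed all the tags from $\HH$ used by $r$. Then $r^C$ is a condition, $r^C\leq p$, and $g_{r^C}=g_p$.

\begin{lemma}\label{lem:pathgeneric}
The real $g\bmod 2$ is $\Delta^1_1(A\oplus S)$-generic.
\end{lemma}
\begin{proof}
Let $D\in\HYP(A\oplus S)$ be a dense set of binary strings. Express ``$v\in D$'' by path-free formulas $\chi_v$ of rank below some $\alpha$. Choose $p_0\in\mathcal G$ which forces the true formula $\neg\bigvee_u\neg\bigvee_{v\succeq u}\chi_v$.

Let $p\leq p_0$. There are $v\succeq(g_p\bmod2)$ and $r\leq p$ with $r\Vdash\chi_v$. Let $C$ consist of the nodes of $T_r\setminus T_p$ with tag $\infty$. Then $r^C\approx_\alpha r$, so $r^C\Vdash\chi_v$. Since $g_{r^C}=g_p$, we can prolong this path through unused nodes to get $q\leq r^C$ with $(g_q\bmod2)=v$.

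Hence the conditions $q$ which force $\chi_{g_q\bmod 2}$ are dense below $p_0$. They form a set in $\HYP(A)$, so one of them is in $\mathcal G$. Thus $g\bmod2$ meets $D$.
\end{proof}

\begin{lemma}\label{lem:tame}
$\HYP(A\oplus S\oplus g)$ is tame over $\HYP(A\oplus S)$.
\end{lemma}
\begin{proof}
It is enough to consider $X=H_a^{A\oplus S\oplus g}$ with $a\in\kO$. Fix formulas $\psi_{e,n}$, of rank below some $\alpha$, which express $n\in W_e^X$. Call a condition $q$ \emph{correct} if $T_q\subseteq S$ and $q\approx_\alpha h\uhr T_q$. A correct condition may be wrong about the path $g$. Let $B\in\HYP(A\oplus S)$ be the join of the set of correct conditions and the forcing relation for the $\psi_{e,n}$. We show that every $X$-computable $Y\in\HYP(A\oplus S)$ is c.e.\ in $B$, and so is computable from $B'$.

Fix $e$ with $Y=W_e^X$, and write $\psi_n=\psi_{e,n}$. Membership in $Y$ is also expressed by path-free formulas $\chi_n$, of rank below some $\gamma<\ck$ which may be much larger than $\alpha$. Since $\psi_n$ and $\chi_n$ have the same truth value, genericity gives $p\in\mathcal G$ such that, for every $n$, no extension of $p$ forces one of them and the negation of the other. We claim that
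$$n\in Y\iff\text{some correct $q\leq p$ forces $\psi_n$.}$$
If $n\in Y$, we can take $q\in\mathcal G$.

Suppose instead that $n\notin Y$, and that $q\leq p$ is correct and forces $\psi_n$. Choose $r\in\mathcal G$ with $r\leq p$, $T_q\subseteq T_r$ and $r\Vdash\neg\psi_n$. Let $C$ be the set of nodes of $T_r\setminus T_p$ which are initial segments of $g_r$ or of $g_q$. Because $q$ is correct, every node of $C$ has $r$-tag at least $\omega\alpha$. Obtain $r_1$ from $r^C$ by changing the tags along $g_r$ to $\infty$. Obtain $r_2$ from $r^C$ by changing the tags along $g_q$ to $\infty$. Both are conditions extending $p$, and
$$r_1\sim_\alpha r,\qquad r_2\uhr T_q\sim_\alpha q,\qquad r_1\approx_\gamma r_2.$$
The last relation holds because $r_1$ and $r_2$ differ only on $C$, where their tags are nonstandard or $\infty$.

By Lemma \ref{lem:retag}, $r_1\Vdash\neg\psi_n$ and $r_2\Vdash\psi_n$. By the choice of $p$, no extension of $r_1$ forces $\chi_n$, so $r_1\Vdash\neg\chi_n$. Since $\chi_n$ is path-free, Lemma \ref{lem:retag} gives $r_2\Vdash\neg\chi_n$. This contradicts the choice of $p$ and proves the claim.
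\end{proof}

\section{$\DPB$ does not imply $\WAC$}\label{sec:M1}

In this section and the next, fix a $\Sigma^1_1$-generic $G=\bigoplus_iG_i$. Each $G_i=0^{m_0}10^{m_1}1\cdots$ determines a descending sequence in $\PP$: start with the trivial condition, and at step $s$ pass to the $m_s$th extension of the current condition in a fixed computable listing. Let $\mathcal G_i$ be the filter which this sequence generates, and let $S_i,h_i,g_i$ be the associated objects. They are arithmetic in $G_i$, uniformly in $i$. Put $\mathbf S=\bigoplus_iS_i$.

If $E\subseteq\PP$ is dense, then the set of binary strings which lead into $E$ is dense and arithmetic in $E$. So by Proposition \ref{prop:G}(1), the results of Section \ref{sec:steel} apply to $\mathcal G_i$ with any $A\in\HYP(\bigoplus_{j\neq i}G_j)$.

\begin{proof}[Proof of Theorem \ref{thm:M1}]
Let
$$N_n=\HYP(\mathbf S\oplus g_0\oplus\dots\oplus g_{n-1}),\qquad M_1=\bigcup_nN_n.$$
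Apply Lemmas \ref{lem:pathgeneric} and \ref{lem:tame} to $\mathcal G_n$, with $A=\bigoplus_{j\neq n}S_j\oplus g_0\oplus\dots\oplus g_{n-1}$. They show that $g_n\bmod2$ is $1$-generic relative to every member of $N_n$, and that $N_{n+1}$ is tame over $N_n$. By Proposition \ref{prop:chain}, $M_1\models\DPB$.

The only path through $S_i$ in $M_1$ is $g_i$. For the $h_i$-tags along any other path eventually form a descending sequence in $\HH$, and by Proposition \ref{prop:G}(2) there is no such sequence in $\HYP(G)$. On the other hand, $g_n\notin N_n$ for every $n$, so $\bigoplus_ig_i\notin M_1$. Thus $\WAC$ fails.

Finally, every $X\in M_1$ is computable from $H_a^{\mathbf S\oplus g_0\oplus\dots\oplus g_{n-1}}$ for some $n$ and some $a\in\kO$. In $M_1$, these $n$ paths and the jump hierarchy along $a$ above them are the unique solution of an arithmetic formula with parameter $\mathbf S$. So $M_1$ believes that every set is $\Delta^1_1(\mathbf S)$. No real is $1$-generic relative to itself, and therefore $\DG$ fails.
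\end{proof}

A Borel code $T$ and a real $X$ define a game. Player I chooses a child at each $\cup$, player II chooses a child at each $\cap$, and I wins if the play ends at a leaf whose label contains $X$. The code is \emph{determined} if for every $X$ one of the players has a winning strategy. It is asked in \cite[\S9]{ADMSW} how much depends on the choice between determined and completely determined codes. In $\HYP$ the two kinds of code define the same sets \cite{TWW}. In general they do not, as we can see using games of the kind studied in \cite{Mon}.

\begin{corollary}\label{cor:det}
The statement ``every determined Borel set has the property of Baire'' is strictly stronger than $\DPB$.
\end{corollary}
\begin{proof}
Completely determined codes are determined, so it suffices to refute the statement in $M_1$. For each $i$ and each nonempty $\rho\in S_i$, consider the following game. Player I starts at $\rho$, and player II chooses a different node of $S_i$ of the same length. They then take turns extending their own nodes by one step within $S_i$, and the first who cannot move loses. An infinite play gives two paths through $S_i$, so the game tree is well-founded in $M_1$. Following $g_i$ is a winning strategy for I if $\rho\prec g_i$, and for II otherwise.

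Number these games. Make the $j$th game into a Borel code by labeling the positions where I has won with $[0^j1]$, and those where II has won with $\emptyset$. The union of these codes is determined in $M_1$, because each real lies in at most one $[0^j1]$. A Baire approximation to it would give the set $\{(i,\rho):\rho\prec g_i\}$, which is not in $M_1$.
\end{proof}

\section{Hyperarithmetic generics do not suffice for $\DPB$}\label{sec:M2}

In $M_1$ we added the paths and withheld the tags. We now add the tags, which unlike the paths are produced from $\mathbf S$ by a transfinite recursion.

\begin{proof}[Proof of Theorem \ref{thm:M2}]
The domain of $\HH$ is $\omega$, so we may regard the trees as indexed by $\HH$. For $\gamma<\ck$ put
$$h_{<\gamma}=\bigoplus_{\delta<\gamma}h_\delta,\qquad N_\gamma=\HYP(\mathbf S\oplus h_{<\gamma}),\qquad M_2=\bigcup_{\gamma<\ck}N_\gamma.$$

\emph{$M_2$ satisfies $\SAC$.} Suppose that $M_2\models\forall n\exists X\varphi(n,X)$, where $\varphi$ is arithmetic with parameters in $M_2$. The relation ``$\gamma$ is in the well-founded part of $\HH$ and $\varphi(n,X)$ holds for some $X\in N_\gamma$'' is $\Pi^1_1(G)$. By $\Pi^1_1$ uniformization, it has a selector $n\mapsto\gamma_n$ in $\HYP(G)$. The $\gamma_n$ are bounded below $\ck$. Otherwise the well-founded part of $\HH$ would be in $\HYP(G)$, and so would a descending sequence. Thus a single $N_\gamma$ contains the parameters and a witness for each $n$, and we can apply $\SAC$ in $N_\gamma$.

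\emph{$M_2$ contains the generics.} Let $Z\in N_\gamma$. Apply Lemma \ref{lem:pathgeneric} to $\mathcal G_\gamma$, with $A=\bigoplus_{\delta\neq\gamma}S_\delta\oplus h_{<\gamma}$. It shows that the real $g_\gamma\bmod2$, which lies in $N_{\gamma+1}$, is $\Delta^1_1(Z)$-generic. Since $\omega_1^G=\ck$, it is $\Sigma^1_1(Z)$-generic.

This real also witnesses $\HG$ for $Z$. Indeed, let $L\in M_2$ be a $Z$-jump hierarchy on a $Z$-computable linear order. If the order were ill-founded, then $Z\oplus L$ would compute every hyperarithmetic set by Lemma \ref{lem:EP}, contrary to Proposition \ref{prop:G}(3). So the order is truly well-founded, and $L\in\HYP(Z)$.

\emph{$\TRG$ fails in $M_2$.} Let $W=\HH\times(\HH\cup\{\infty\})$, ordered lexicographically. By Proposition \ref{prop:G}(2), $W$ is a well-order in $M_2$. Consider the following recursion along $W$, with parameter $\mathbf S$.
\begin{itemize}
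\item For $b\in\HH$, column $(\delta,b)$ is the set of $\sigma\in S_\delta$ such that every child of $\sigma$ in $S_\delta$ appears in a column $(\delta,c)$ with $c<b$.
\item Column $(\delta,\infty)$ is the jump of $\mathbf S\oplus Y^{(\delta,\infty)}$.
\end{itemize}
By \eqref{eq:child}, the sets $\{\sigma\in S_\delta:h_\delta(\sigma)\leq b\}$ satisfy the first clause. For $\gamma<\ck$, use these sets as the columns $(\delta,b)$ with $\delta<\gamma$, and fill in the columns $(\delta,\infty)$ by recursion along the true ordinal $\gamma$. This gives a partial hierarchy $P_\gamma\in N_\gamma$ below $(\gamma,0)$.

The $P_\gamma$ increase in Turing degree, $(\mathbf S\oplus P_\gamma)'\leq_TP_{\gamma+1}$, and $h_{<\gamma}$ is arithmetic in $\mathbf S\oplus P_\gamma$. So $Z=\mathbf S\oplus h_{<\gamma}$ is computable from $P_{\gamma+\omega}$. By (J2) and induction on $\alpha<\ck$, the $Z$-jump hierarchy on a computable well-order of type $\alpha$ is computable from $P_{\gamma+\omega+\omega(\alpha+1)}$. Since $\omega_1^Z=\ck$, every member of $N_\gamma$ is computable from one of these jump hierarchies.

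Thus every real in $M_2$ is computable from some partial hierarchy in $M_2$, and is not $1$-generic relative to that hierarchy. So $\TRG$ fails, and by Theorem \ref{thm:main} so does $\DPB$.
\end{proof}

\section{Questions}

Corollary \ref{cor:det} separates the determined property of Baire from $\DPB$, but it does not locate the stronger principle.

\begin{question}
Is ``every determined Borel set has the property of Baire'' equivalent to $\DCA$ together with a genericity principle?
\end{question}

Our results also bear on the Borel dual Ramsey theorem. The formalization $\BorelDRT^3_\ell$ of \cite[\S8]{ADMSW} follows from $\DPB+\ACA^+$. So it holds in $M_1$ and does not imply $\WAC$. The system $\ACA^+$ is used there only for the combinatorial core of the theorem, which Liu and Patey \cite{LP} have since proved in $\ACA$. With their result, Theorem \ref{thm:cons} shows that $\BorelDRT^3_\ell$ is $\Pi^1_2$-conservative over $\ACA$ for each fixed $\ell$. Whether the Borel dual Ramsey theorem implies $\DPB$ is asked in \cite{TWW}, and we do not settle this. Theorem \ref{thm:main} splits the problem in two.

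\begin{question}
Does $\BorelDRT^3_2$ imply $\LwCA$? Does it imply $\TRG$?
\end{question}

Finally, we have not treated the measurability principle of \cite{Wes}.

\begin{question}
Over $\mathsf{WWKL}_0$, is the measurability of completely determined Borel sets equivalent to $\LwCA$ together with the analog of $\TRG$ for random reals?
\end{question}

\end{document}
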